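\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Dc{\mathcal{D}}
\def\Sc{\mathcal{S}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Zc{\mathcal{Z}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\bbeta{\boldsymbol{\beta}}
\def\bomega{\boldsymbol{\omega}}
\def\bxi{\boldsymbol{\xi}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Approaching the Cut-Set Bound in\\ Cooperative Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cooperative compute-and-forward network of Nokleby and Aazhang, $L$ transmitters overhear one another, and $M$ receivers decode finite-field linear combinations of their messages. We give a strategy in which no transmitter decodes. For a single receiver it achieves the computation capacity to within $O(L\log L)$ bits, for all channel gains and powers. It also achieves the optimal diversity-multiplexing tradeoff $L(1-r)$, at every multiplexing gain $r$ when $M=1$ and for $r\le 1/(L+M)$ in general. The key observation is that a Gaussian network of relays that round and combine modulo one is additive, up to an error whose entropy per channel use does not depend on the channel. For several receivers we also consider linear combinations with matrix coefficients. In that model we determine the capacity to within $o(\log \mathrm{SNR})$, uniformly over channels, and we show that overhearing gives the same tradeoff as perfect cooperation.
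\end{abstract}

\section{Introduction}
A wireless receiver hears a sum of signals. Compute-and-forward \cite{NG} turns this into an asset: when the transmitters share a lattice code, a receiver can decode a finite-field linear combination of their messages without decoding any one of them. The technique has two weaknesses. It loses rate when the real channel gains are far from the integer coefficients, and one weak link to the receiver slows the entire computation.

Nokleby and Aazhang \cite{NA} addressed both weaknesses by letting the transmitters listen to each other. Their main theorem \cite[Theorem 3]{NA} gives a decode-and-forward computation rate, for which each helping transmitter must decode all of the other messages. For a single receiver under Rayleigh fading, they bound the diversity-multiplexing tradeoff (DMT) above by $L(1-r)$ and attain the two endpoints of this line. For $r\ge 1/2$, however, their lower bound is $1-r$, which is achievable without cooperation. They leave the tradeoff for several receivers open.

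The need to decode is the bottleneck. In an ordinary relay network one removes it by having the relays quantize, which achieves capacity to within a constant gap \cite{ADT,NNC}. For computation this remedy appears to destroy the structure on which everything rests. Once a signal has been multiplied by irrational gains, quantized, and re-encoded around the cycles of a network, it is no longer close to a sum of codewords.

Our main contribution is to show that enough structure survives. We let each transmitter round what it hears and send a linear function of the results modulo one. We then compare the network with $L$ noiseless copies of itself, in each of which only one transmitter has anything to say. The true output differs from the sum of the $L$ simulated outputs by an error that may be large in magnitude but is small in entropy, so a linear code can correct it. Each transmitter can run its own simulation in advance and steer it to a codeword. For a single receiver, the resulting rate is within a constant gap of capacity, and it achieves the whole line $L(1-r)$.

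Our second contribution concerns several receivers. If the coefficients of the linear combinations may be matrices, we show that the cut-set bound is tight to within $o(\log\mathrm{SNR})$ for all $L\ge M$, and we obtain the exact DMT. The proof converts an arbitrary Gaussian network into a linear finite-field network with nearly the same cut values.

\subsection{Related work}
The closest capacity results are those of Zhan, Park, Gastpar, and Sahai \cite{ZPGS}. They treat linear computation over linear deterministic networks by a duality with broadcast, and they obtain constant-gap results for networks of Gaussian multiple-access channels. Jeon, Wang, and Gastpar \cite{JWG} treat further classes of functions. In both works the Gaussian networks have no broadcast component, so that each link can be inverted separately. To our knowledge, no constant-gap result for computing a sum was known for general Gaussian networks with both broadcast and interference. When several receivers want the same sum, the cut-set bound can be loose \cite{SGG}; see \cite{DSJ} for a recent analog counterpart.

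Our relays perform a form of quantize-map-and-forward \cite{ADT}, and Lemma \ref{lem:collision} adapts the distinguishability argument of that paper. Lattice and linear relay maps were used for message transmission in \cite{OD,MK}. Removing a bounded amount of noise entropy by pruning a code appears in \cite{AK}, and a single source that steers a simulated network appears in \cite{KRV,DDF}. Our outer code is the syndrome code of K\"orner and Marton \cite{KM} in the nested form of \cite{PP,LFPNG}, analyzed by the binning method of \cite{YAG}. The new ingredient is Lemma \ref{lem:additive}, which lets many sources steer one network at the same time.

Without cooperation, Niesen and Whiting \cite{NW} showed that $L$ receivers can decode an invertible function of $L$ messages with full degrees of freedom, for almost every channel matrix. They use monomial alignment \cite{CJ,MGMK} and Diophantine approximation. We also use monomials, but we need no Diophantine condition, and our bound is uniform over channels. Uniformity is essential for the DMT, which is governed by atypical channels. The standard linear deterministic model does not suffice here, since it can misjudge a cut by a constant factor \cite{ADT,AK}.

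\subsection{Notation}
Vectors and matrices are bold, and logarithms are to base two. We write $\FF_p$ for the field of prime order $p$, $[x]^+=\max\{x,0\}$, $\lfloor x\rceil=\lfloor x+1/2\rfloor$, and $\langle x\rangle=x-\lfloor x\rceil\in[-1/2,1/2)$. Entropy, differential entropy, and the binary entropy function are $H$, $h$, and $h_2$.

\subsection{Organization}
Section \ref{sect:prelim} defines the model, and Section \ref{sect:main} states the results. Section \ref{sect:inner} develops the relaying scheme, and Section \ref{sect:rate} uses it to prove the main theorem. Section \ref{sect:matrix} treats matrix coefficients, and Section \ref{sect:dmt} treats fading. Sections \ref{sect:examples} and \ref{sect:conclusion} give examples and open questions. The appendices contain the converse and an outage calculation.

\section{Preliminaries}\label{sect:prelim}
\subsection{System model}
We use the model of \cite{NA}. There is a set $\Lc$ of $L$ full-duplex transmitters and a disjoint set $\Mc$ of $M\le L$ receivers. Transmission occupies $B$ blocks of $n$ channel uses. In block $t$, node $i\in\Lc\cup\Mc$ observes
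\begin{equation}\label{eqn:channel}
\mb y_i(t)=\sum_{j\in\Lc}g_{ji}\mb x_j(t)+\mb n_i(t),\qquad \norm{\mb x_j(t)}^2\le nP.
\end{equation}
The noise samples are independent standard Gaussians. The gains are real and known to all nodes, and $g_{jj}=0$. The matrix $\mb G$ collects the gains between transmitters, and $\mb H$ collects the gains from transmitters to receivers.

Transmitter $l$ holds an independent uniform message $\mb w_l\in\FF_p^k$. Its signal in block $t$ is a function of $\mb w_l$ and of its observations in earlier blocks. The rate is $k\log p/(nB)$. (In \cite{NA} the message is written as $T=B-1$ pieces, all of which are inputs to the encoder. Rounding $k$ down to a multiple of $T$ does not affect our rates.)

\subsection{Computation capacity}
Given $\mb A=[a_{lm}]\in\ZZ^{L\times M}$, receiver $m$ must decode
\begin{equation}\label{eqn:function}
\mb f_m=\sum_{l\in\Lc}a_{lm}\mb w_l\in\FF_p^k.
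\end{equation}
Let $P_e$ be the probability that some receiver errs. Let $R(\mb H,\mb G,\mb A,P)$ be the supremum of the rates at which $P_e\to0$ is possible as $n\to\infty$, for some $B$. The matrix $\mb A$ is \emph{admissible} if it has rank $M$ and no zero row. We require this modulo $p$, which is the same condition when $p\to\infty$ as in \cite{NA}. The \emph{computation capacity} $C=C(\mb H,\mb G,P)$ is the supremum of $R(\mb H,\mb G,\mb A,P)$ over admissible $\mb A$.

We also consider a relaxation, in which each $a_{lm}$ in (\ref{eqn:function}) is replaced by a matrix $\mb A_{lm}\in\FF_p^{k\times k}$ chosen along with the code. Admissibility now means that $(\mb w_l)_l\mapsto(\mb f_m)_m$ is onto, and that $\mb w_l\mapsto(\mb A_{lm}\mb w_l)_m$ is one-to-one for each $l$. For scalar coefficients these are exactly the two conditions above. We call the resulting capacity $C_{\rm mat}$. Clearly $C\le C_{\rm mat}$.

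\subsection{Diversity-multiplexing tradeoff}
Under fading, the gains $g_{ji}$, $j\ne i$, are independent real Rayleigh variables as in \cite{NA}, normalized so that $g_{ji}^2$ is exponential with mean one. For $0<r<1$, the optimal tradeoff is
\begin{equation*}
d^*(r)=\liminf_{P\to\infty}\frac{-\log\Pr\{C(\mb H,\mb G,P)<\frac r2\log P\}}{\log P}.
\end{equation*}
We define $d^*_{\rm mat}(r)$ in the same way from $C_{\rm mat}$.

\section{Main Results}\label{sect:main}
\subsection{Upper bound}
A \emph{cut} is a pair of nonempty sets $\Omega\subseteq\Lc$ and $\Dc\subseteq\Mc$. Write $\Omega^c=\Lc\setminus\Omega$. Let $\mb F_{\Omega,\Dc}$ be the matrix of gains $g_{ji}$ with columns $j\in\Omega$ and rows $i\in\Omega^c\cup\Dc$. Define
\begin{align*}
C_{\Omega,\Dc}&=\tfrac12\log\det\left(\mb I+P\,\mb F_{\Omega,\Dc}^T\mb F_{\Omega,\Dc}\right),\\
\rho(\Omega,\Dc)&=\max\left\{|\Omega|+|\Dc|-L,\ \mb 1\{\Dc=\Mc\}\right\}.
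\end{align*}
Admissibility forces $\rho(\Omega,\Dc)$ messages' worth of information across the cut. This gives the following cut-set bound, proved in Appendix \ref{app:upper}.

\begin{theorem}\label{thm:upper}
For every network, $C\le C_{\rm mat}\le R^++L/2$, where
\begin{equation*}
R^+=\min_{\Omega,\Dc:\ \rho(\Omega,\Dc)\ge1}\frac{C_{\Omega,\Dc}}{\rho(\Omega,\Dc)}.
\end{equation*}
\end{theorem}

\subsection{Achievable rates}
Our main theorem holds in the model of \cite{NA} without any relaxation.

\begin{theorem}\label{thm:main}
For all $\mb H$, $\mb G$, $P$, and every $\mb A\in\ZZ^{L\times M}$,
\begin{equation*}
R(\mb H,\mb G,\mb A,P)\ge R^--\Delta,
\end{equation*}
where
\begin{equation*}
R^-=\min_{\Omega,\Dc}\frac{C_{\Omega,\Dc}}{|\Dc|},\qquad \Delta=(L+M)\log(21L+43).
\end{equation*}
The field size may be any sufficiently large fixed prime, or any sequence of primes $p\to\infty$ with $\log p=o(n)$.
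\end{theorem}

Unlike the rate of \cite[Theorem 3]{NA}, this rate has no multiple-access constraint at the transmitters and no penalty for mismatch between $\mb H$ and $\mb A$. When $M=1$ we have $R^-=R^+$, so Theorems \ref{thm:upper} and \ref{thm:main} give the following.

\begin{corollary}\label{cor:gap}
For a single receiver and all $\mb H$, $\mb G$, $P$,
\begin{equation*}
\min_{\Omega}C_{\Omega,\Mc}-(L+1)\log(21L+43)\ \le\ C\ \le\ \min_{\Omega}C_{\Omega,\Mc}+\frac L2 .
\end{equation*}
\end{corollary}

For $M\ge2$, we still have $R^-=R^+$, and hence a constant gap, whenever the minimum defining $R^-$ is attained with $\Omega=\Lc$. This happens once the transmitters are strongly connected by sufficiently good links. With matrix coefficients, no such condition is needed.

\begin{theorem}\label{thm:matrix}
For every $\epsilon>0$ there is a constant $c=c(\epsilon,L,M)$ such that, for all $\mb H$, $\mb G$, $P$,
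\begin{equation*}
C_{\rm mat}\ge R^+-\epsilon\log\Big(1+P\max_{j,i}g_{ji}^2\Big)-c.
\end{equation*}
\end{theorem}

An $\Omega\times\Dc$ submatrix of an invertible $L\times L$ matrix has rank at least $|\Omega|+|\Dc|-L$. Theorem \ref{thm:matrix} therefore extends the degrees-of-freedom result of \cite{NW} from almost every channel matrix to every invertible one.

\begin{corollary}
If $L=M$, $\mb G=\mb 0$, and $\mb H$ is invertible, then $C_{\rm mat}=\frac12\log P+o(\log P)$.
\end{corollary}

\subsection{Diversity-multiplexing tradeoff}
\begin{theorem}\label{thm:dmt}
For $0<r<1$,
\begin{equation*}
\min\{L(1-r),\ (L+M-1)[1-Mr]^+\}\le d^*(r)\le L(1-r).
\end{equation*}
In particular, $d^*(r)=L(1-r)$ if $M=1$ or if $r\le1/(L+M)$.
\end{theorem}

The upper bound is \cite[Theorem 5]{NA}. The lower bound closes the gap left there for one receiver, and it gives full diversity for any number of receivers.

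For matrix coefficients we find the entire curve. Let $d_{a,b}$ be the piecewise linear function through $(0,ab)$ and the points $(i,(a-i)(b-i)/2)$, $1\le i\le\min\{a,b\}$.

\begin{theorem}\label{thm:dmt.matrix}
For $0<r<1$, $\displaystyle d^*_{\rm mat}(r)=\min_{1\le k\le M}d_{L,k}(kr)$.
\end{theorem}

The terms in this minimum come from the cuts with $\Omega=\Lc$, which bound the rate even if every transmitter knows every message. Overhearing is thus as good as perfect cooperation. The factor $1/2$ in $d_{a,b}$ appears because the gains are real. It implies that $d^*(r)\le d_{L,2}(2r)=(L-1)(1-r)$ when $M\ge2$ and $r\ge1/2$, so the bound $L(1-r)$ is not tight in that range.

\section{Modulo Relaying}\label{sect:inner}
We first prove two general lemmas about cuts and then construct the inner code. Set
\begin{equation*}
\gamma=\frac{L+M}{2}\log5,\qquad \delta=\frac{2L+M}{2}\log(9L+19).
\end{equation*}
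Since $\sqrt5\,(9L+19)\le21L+43$, we have $\gamma+\delta\le\Delta$.

\subsection{Two lemmas on cuts}
\begin{lemma}\label{lem:volume}
For every cut, the set
\begin{equation*}
\mathcal K_{\Omega,\Dc}=\{\bxi\in\RR^\Omega:\ \norm{\bxi}_\infty<1,\ \|\sqrt P\,\mb F_{\Omega,\Dc}\bxi\|_\infty<1\}
\end{equation*}
has volume at most $2^{\gamma-C_{\Omega,\Dc}}$.
\end{lemma}
\begin{IEEEproof}
Let $j=|\Omega|$, and stack $\mb I$ on top of $\sqrt P\,\mb F_{\Omega,\Dc}$. The result has at most $L+M$ rows. By the Cauchy--Binet formula, the squares of its $j\times j$ minors sum to $4^{C_{\Omega,\Dc}}$. Some $j\times j$ submatrix therefore has determinant of modulus at least $2^{C_{\Omega,\Dc}}\binom{L+M}{j}^{-1/2}$. This submatrix maps $\mathcal K_{\Omega,\Dc}$ into a cube of volume $2^j$. The claim follows from $4^j\binom{L+M}{j}\le5^{L+M}$.
\end{IEEEproof}

\begin{lemma}\label{lem:chain}
Let $B\ge L$, and let $\Fc_0\subseteq\dots\subseteq\Fc_B$ be $\sigma$-fields. Let $\Omega_1\subseteq\dots\subseteq\Omega_{B+1}\subseteq\Lc$ be random sets with $\Omega_1$ fixed, and let $\Ec_1,\dots,\Ec_B$ be events. Suppose that, for each $t$, both $\Omega_{t+1}$ and $\Ec_t$ are $\Fc_t$-measurable and
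\begin{equation*}
\Pr\{\Ec_t\text{ and }\Omega_{t+1}=\Omega_t\mid\Fc_{t-1}\}\le\eta.
\end{equation*}
Then $\Pr\{\Ec_1\cap\dots\cap\Ec_B\}\le(B+1)^L\eta^{B-L}$.
\end{lemma}
\begin{IEEEproof}
We may assume $\eta\le1$. A chain of sets is specified by the time, if any, at which each transmitter enters, so there are at most $(B+1)^L$ chains. Each has $\Omega_{t+1}=\Omega_t$ for at least $B-L$ values of $t$. By successive conditioning, a given chain occurs together with all of the $\Ec_t$ with probability at most $\eta^{B-L}$.
\end{IEEEproof}

\subsection{The inner code}
The inner code occupies one channel use in each of the $B$ blocks. It is specified by real coefficients $\theta_j(t,t')$, for $j\in\Lc$ and $t'<t$. Transmitter $j$ chooses an input $\mb u_j=(u_j(t))_t\in[0,1)^B$, and the nodes operate as follows:
\begin{equation}\label{eqn:inner}
q_i(t)=\Big\lfloor\frac{y_i(t)}2\Big\rceil,\qquad
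s_j(t)=\Big\langle u_j(t)+\sum_{t'<t}\theta_j(t,t')q_j(t')\Big\rangle,\qquad
x_j(t)=2\sqrt P\,s_j(t).
\end{equation}
This rule is causal across blocks, and $|x_j(t)|\le\sqrt P$ always.

The \emph{solo run} of transmitter $l$ is the recursion (\ref{eqn:channel}), (\ref{eqn:inner}) with no noise and with $\mb u_j=\mb 0$ for all $j\ne l$. The other transmitters still relay. We mark its variables with a superscript $(l)$. They depend on $\mb u_l$ alone, so transmitter $l$ can compute them in advance. Let
\begin{equation*}
\mb v_{lm}(\mb u_l)=(q_m^{(l)}(t))_{t=1}^B\in\ZZ^B.
\end{equation*}
The power limit makes this a bounded function. In the true network, receiver $m$ obtains
\begin{equation}\label{eqn:additive}
\mb q_m=\sum_{l\in\Lc}\mb v_{lm}(\mb u_l)+\mb e_m,
\end{equation}
which defines the error $\mb e_m\in\ZZ^B$.

\begin{lemma}\label{lem:additive}
For any fixed coefficients $\theta$ and independent inputs $\mb u_l$, we have $H((\mb e_m)_{m\in\Mc})\le B\delta$.
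\end{lemma}
\begin{IEEEproof}
For every node $i$ and transmitter $j$, define
\begin{equation*}
e_i(t)=q_i(t)-\sum_lq_i^{(l)}(t),\qquad \sigma_j(t)=s_j(t)-\sum_ls_j^{(l)}(t).
\end{equation*}
The input $u_j(t)$ appears in the true run and in exactly one solo run, so it cancels modulo one:
\begin{equation}\label{eqn:coset1}
\sigma_j(t)\in\sum_{t'<t}\theta_j(t,t')e_j(t')+\ZZ.
\end{equation}
Since the channel is linear,
\begin{equation}\label{eqn:coset2}
e_i(t)-\sqrt P\sum_jg_{ji}\sigma_j(t)=\frac{n_i(t)}2+\sum_l\Big\langle\frac{y_i^{(l)}(t)}2\Big\rangle-\Big\langle\frac{y_i(t)}2\Big\rangle.
\end{equation}
The solo runs are independent of each other and of the noise. Thus $\sigma_j(t)$ and the right side of (\ref{eqn:coset2}) each consist of at most $L+1$ independent terms and one further term, all of variance at most $1/4$. Each therefore has variance at most $(\sqrt{L+1}+1)^2/4\le(L+2)/2$.

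Now suppose that a variable $X$ with this variance bound lies in a coset of $\ZZ$ determined by $W$. With $U$ independent and uniform on $[0,1)$,
\begin{equation*}
H(X|W)=h(X+U|W)\le\frac12\log\Big(2\pi e\Big(\frac{L+2}2+\frac1{12}\Big)\Big)\le\frac12\log(9L+19).
\end{equation*}
Reveal the variables in the order $(\sigma_j(1))_j,(e_i(1))_i,(\sigma_j(2))_j,(e_i(2))_i$, and so on. By (\ref{eqn:coset1}), the bound applies to each $\sigma_j(t)$ given the earlier variables. Since $e_i(t)$ is an integer, it also applies to the left side of (\ref{eqn:coset2}), which differs from $e_i(t)$ by a function of the earlier variables. There are $B(2L+M)$ variables in all, and the chain rule completes the proof.
\end{IEEEproof}

Next we choose $\theta$ so that every solo run can reach many different outputs.

\begin{lemma}\label{lem:collision}
For every $\epsilon>0$ there exist $B$ and $\theta$ with the following property. For every $l$ and every nonempty $\Dc\subseteq\Mc$, if $\mb u_l$ and $\mb u_l'$ are independent and uniform on $[0,1)^B$, then
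\begin{equation}\label{eqn:collision}
\Pr\{\mb v_{lm}(\mb u_l)=\mb v_{lm}(\mb u'_l)\text{ for all }m\in\Dc\}\le2^{-B|\Dc|(R^--\gamma-\epsilon)}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Draw the coefficients $\theta$ independently and uniformly from $[0,1)$. Fix $l$ and $\Dc$, and compare the solo runs driven by $\mb u_l$ and $\mb u_l'$. We drop the superscript and mark the second run with primes. Let $\Fc_t$ be generated by the inputs and coefficients used through time $t$. Let $\Ec_t$ be the event that $q_m(t)=q_m'(t)$ for all $m\in\Dc$, and let
\begin{equation*}
\Omega_t=\{l\}\cup\{j\in\Lc:\ q_j(t')\ne q_j'(t')\text{ for some }t'<t\}.
\end{equation*}

Condition on $\Fc_{t-1}$, and put $\xi_j=s_j(t)-s_j'(t)\in(-1,1)$. If $j\notin\Omega_t$, then $\xi_j=0$. If $j\in\Omega_t\setminus\{l\}$, then
\begin{equation*}
\xi_j\equiv\sum_{t'<t}\theta_j(t,t')\big(q_j(t')-q_j'(t')\big)\pmod1,
\end{equation*}
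which is uniform modulo one because some integer multiplier is nonzero. The same is true of $\xi_l$, because of the additional term $u_l(t)-u_l'(t)$. Different transmitters use independent randomness, so $\bxi=(\xi_j)_{j\in\Omega_t}$ is uniform modulo $\ZZ^{\Omega_t}$. Its probability of lying in any measurable set is therefore at most the volume of that set.

If $\Ec_t$ holds and $\Omega_{t+1}=\Omega_t$, then every node in $\Omega_t^c\cup\Dc$ rounds its two observations to the same integer. This forces $\bxi\in\mathcal K_{\Omega_t,\Dc}$. By Lemma \ref{lem:volume}, the conditional probability is at most
\begin{equation*}
2^{\gamma-|\Dc|R^-}\le\eta:=2^{-|\Dc|(R^--\gamma)}.
\end{equation*}
By Lemma \ref{lem:chain}, the left side of (\ref{eqn:collision}) has average at most $(B+1)^L\eta^{B-L}$ over $\theta$. There are fewer than $L2^M$ pairs $(l,\Dc)$. By Markov's inequality, some $\theta$ gives the bound $L2^M(B+1)^L\eta^{B-L}$ for all of them. For large $B$ this implies (\ref{eqn:collision}).
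\end{IEEEproof}

\section{Encoding Strategy and Achievable Rate}\label{sect:rate}
Equation (\ref{eqn:additive}) describes an additive multiple-access channel. Each transmitter will steer its solo run so that one linear hash of the result carries its message and a second takes an agreed value. The second hash reveals the error to the receiver.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
It suffices to achieve $R=R^--\gamma-\delta-4\epsilon$ for every $\epsilon>0$ such that $R>0$. Fix $B$ and $\theta$ by Lemma \ref{lem:collision}. Run $n$ copies of the inner code in parallel, one in each position of the blocks. Write $\mb U_l$, $\mb V_{lm}$, $\mb Q_m$, and $\mb E_m$ for the concatenated vectors of length $nB$. Take $p$ larger than twice the largest modulus of an entry of any $\mb v_{lm}$, so that distinct values of $\mb V_{lm}$ remain distinct modulo $p$. From now on we reduce integer vectors modulo $p$.

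{\bf Encoding:} Let $k=\lfloor nBR/\log p\rfloor$ and $k'=\lceil nB(\delta+2\epsilon)/\log p\rceil$. For each receiver, draw independent uniform matrices $\mb K_m\in\FF_p^{k\times nB}$ and $\mb K_m'\in\FF_p^{k'\times nB}$. Define the \emph{label} of $\mb U_l$ to be
\begin{equation*}
\mb S_l=(\mb K_m\mb V_{lm},\ \mb K_m'\mb V_{lm})_{m\in\Mc}.
\end{equation*}
Let $\mb d_{lm}\in\FF_p^k$ and $\mb d_{lm}'\in\FF_p^{k'}$ be independent uniform dithers known to all nodes. Transmitter $l$ forms the target label
\begin{equation}\label{eqn:target}
(a_{lm}\mb w_l+\mb d_{lm},\ \mb d_{lm}')_{m\in\Mc}.
\end{equation}
It draws $\mb U_l$ from the uniform distribution on $[0,1)^{nB}$, conditioned on $\mb S_l$ being equal to the target. If that event has probability zero, it takes $\mb U_l=\mb 0$. It then follows (\ref{eqn:inner}).

{\bf Decoding:} For uniform inputs, Lemma \ref{lem:additive} and the weak law of large numbers give a set $\mathcal T_m$ of at most $2^{nB(\delta+\epsilon)}$ vectors with $\Pr\{\mb E_m\in\mathcal T_m\}\to1$. This set does not depend on the hash matrices. When the targets are met, receiver $m$ knows $\sum_l\mb K_m'\mb V_{lm}=\sum_l\mb d_{lm}'$. Subtracting this from $\mb K_m'\mb Q_m$ gives the syndrome $\mb K_m'\mb E_m$. The receiver looks for a unique $\hat{\mb E}_m\in\mathcal T_m$ with that syndrome and outputs
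\begin{equation*}
\hat{\mb f}_m=\mb K_m(\mb Q_m-\hat{\mb E}_m)-\sum_l\mb d_{lm}.
\end{equation*}
If the targets are met and $\hat{\mb E}_m=\mb E_m$, then $\hat{\mb f}_m=\mb f_m$.

{\bf Probability of error:} First consider an ideal experiment, in which the $\mb U_l$ are independent and uniform and the targets are defined to be their labels. Averaged over the hash matrices, syndrome decoding at receiver $m$ fails with probability at most
\begin{equation}\label{eqn:syndrome}
\Pr\{\mb E_m\notin\mathcal T_m\}+|\mathcal T_m|\,p^{-k'}\to0.
\end{equation}

Next we show that the labels are nearly uniform. Put $\Pi=p^{k+k'}\le p\,2^{nB(R^--\gamma-2\epsilon)}$. Take two independent copies of $\mb U_l$, and let $\Dc$ be the set of receivers at which the two values of $\mb V_{lm}$ agree. Given the two copies, their labels agree with probability $\Pi^{-(M-|\Dc|)}$ over the hash matrices. Applying (\ref{eqn:collision}) to each of the $n$ positions, we find that the labels agree with overall probability at most
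\begin{equation*}
\Pi^{-M}\Big(1+\sum_{\Dc\ne\emptyset}\big(p\,2^{-nB\epsilon}\big)^{|\Dc|}\Big)=\Pi^{-M}(1+o(1)).
\end{equation*}
By Cauchy--Schwarz, a distribution on $\Pi^M$ points with collision probability $\Pi^{-M}(1+\zeta)$ is within $\sqrt\zeta/2$ of uniform in total variation. By Jensen's inequality, the average distance of $\mb S_l$ from uniform tends to zero. We fix hash matrices for which these $L$ distances and the $M$ failure probabilities in (\ref{eqn:syndrome}) all tend to zero.

In the actual code the targets (\ref{eqn:target}) are independent and exactly uniform. Given targets that have positive probability in the ideal experiment, the inputs and the noise have the same law in both experiments. The two joint laws of targets, inputs, and noise are therefore within $o(1)$ in total variation. Hence, with probability $1-o(1)$, all targets are met and $\hat{\mb E}_m=\mb E_m$ for all $m$. Fixing the dithers and the encoders' random choices gives a deterministic code with $P_e\to0$ and rate tending to $R$.
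\end{IEEEproof}

The proof also allows transmitters that have no message. They take $\mb U_l=\mb 0$, their solo runs vanish, and only cuts containing a message are needed, both here and in Appendix \ref{app:upper}. Corollary \ref{cor:gap} thus extends to Gaussian networks with dedicated relays.

\section{Computation with Matrix Coefficients}\label{sect:matrix}
The strategy above steers every receiver separately, which costs the factor $|\Dc|$ in $R^-$. To avoid this cost we make the network exactly linear and let the receivers accept the combinations that it produces.

\subsection{A finite-field network inside the Gaussian network}
\begin{lemma}\label{lem:emulation}
For every $\epsilon>0$ there is a $P_0=P_0(\epsilon,L,M)$ with the following property. If $P\ge P_0$ and all $|g_{ji}|\le1$, then there exist a prime $p$, matrices $\mb T_{ji}\in\FF_p^{a'\times a}$, and a map $\psi:\FF_p^a\to[-\sqrt P,\sqrt P]$ such that:
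\begin{enumerate}
\item[(a)] If each transmitter $j$ sends $\psi(\mb b_j)$ in one channel use, then node $i$ can recover $\sum_j\mb T_{ji}\mb b_j$ whenever $|n_i|\le1/\epsilon$.
\item[(b)] For every cut, the rank $r_{\Omega,\Dc}$ of the block matrix $[\mb T_{ji}]$, with block columns $j\in\Omega$ and block rows $i\in\Omega^c\cup\Dc$, satisfies
\begin{equation*}
r_{\Omega,\Dc}\log p\ge C_{\Omega,\Dc}-\epsilon\log P.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Suppose that the claim fails along a sequence of networks with $P\to\infty$. We show that it holds eventually along a subsequence, to which all asymptotic notation refers. Fix an integer $I>\max\{4,6L/\epsilon\}$, and set
\begin{equation*}
J=I^2,\qquad J_0=J-4I,\qquad \tau=P^{-1/(2J)}.
\end{equation*}
We think of the signal range as $J$ levels, each smaller than the previous one by the factor $\tau$. The last $4I$ levels serve as a guard band.

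{\bf Basis:} Consider polynomials over $\QQ$ in $Z$, $Z^{-1}$, and one variable $X_{ji}$ for each gain. Let $\hat f$ be the value of $f$ at $X_{ji}=g_{ji}$ and $Z=\tau$. There are countably many polynomials, so we can pass to a subsequence along which
\begin{equation*}
\nu(f)=\lim\frac{\log|\hat f|}{\log\tau}\in(-\infty,\infty]
\end{equation*}
exists for every $f$. Here the ratio is $\infty$ if $\hat f=0$. Nonzero constants have $\nu=0$, and
\begin{equation*}
\nu(f+f')\ge\min\{\nu(f),\nu(f')\},\quad \nu(ff')=\nu(f)+\nu(f'),\quad \nu(Z)=1,\quad \nu(X_{ji})\ge0.
\end{equation*}

Let $W_d$ be the $\QQ$-vector space of polynomials with $\nu\ge0$ and total degree at most $d$ in the $X_{ji}$. Its subspace $ZW_d$ consists of those with $\nu\ge1$. Let $N_d=\dim W_d/ZW_d$, which is positive because $1\notin ZW_d$.

Elements of $W_d$ that are independent modulo $ZW_d$ are independent over $\QQ[Z,Z^{-1}]$. Indeed, a nontrivial relation can be scaled so that its coefficients are polynomials in $Z$ not all divisible by $Z$, and then reduced modulo $ZW_d$. Hence $N_d$ is at most the number of monomials in the $X_{ji}$ of degree at most $d$. This number grows polynomially, so we can fix $d$ such that $N=N_d$ and $N'=N_{d+1}$ satisfy
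\begin{equation}\label{eqn:growth}
N'\le(1+1/I)N.
\end{equation}

The natural map $W_d/ZW_d\to W_{d+1}/ZW_{d+1}$ is injective. Choose $\varphi_1,\dots,\varphi_N\in W_d$ representing a basis of the first space, and extend them to $\varphi_1,\dots,\varphi_{N'}\in W_{d+1}$ representing a basis of the second. Every element of $W_{d+1}$ is a rational combination of the $Z^k\varphi_s$, with $0\le k<J$ and $s\le N'$, plus a remainder with $\nu\ge J$. This applies in particular to $X_{ji}Z^k\varphi_s$ for $s\le N$.

Let $\bbeta'\in\RR^{N'J}$ list the numbers $\tau^k\hat\varphi_s$, and let $\bbeta\in\RR^{NJ}$ list those with $s\le N$. We call $k$ the \emph{level} of an entry. Entries at level $k$ have modulus at most $\tau^{k-o(1)}$. Clearing denominators in the expansions gives a fixed integer $\lambda\ge1$ and fixed integer matrices $\tilde{\mb T}_{ji}$ of size $N'J\times NJ$ such that
\begin{equation}\label{eqn:expansion}
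\big\|\lambda g_{ji}\bbeta^T-\bbeta'^T\tilde{\mb T}_{ji}\big\|_\infty\le\tau^{J-o(1)}.
\end{equation}
Let $\bar{\mb T}_{ji}$ consist of the rows of $\tilde{\mb T}_{ji}$ at levels $k<J_0$.

{\bf Constellation:} Let $\Gamma\ge1$ bound $\sum_j\|\tilde{\mb T}_{ji}\|_{\infty\to\infty}$ for all $i$. For a prime $p$, let $\Zc$ be the set of integers of modulus at most $\Gamma p$. Fix $p$ so large that
\begin{equation}\label{eqn:prime}
\log|\Zc|\le(1+1/I)\log p
\end{equation}
and that, for every cut, the block matrix $[\bar{\mb T}_{ji}]$ has the same rank over $\FF_p$ as over $\QQ$. Let $\kappa$ be the largest integer such that
\begin{equation}\label{eqn:kappa}
|\Zc|^{\kappa N'}\le\tau^{-(1-1/I)}.
\end{equation}
Then $\kappa=O(\log P)$. We claim that there is eventually an $\bomega\in[0,1]^\kappa$ such that
\begin{equation}\label{eqn:separation}
|\bbeta'^T\mb V\bomega|>\tau^{J-2}
\end{equation}
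for every $\mb V\in\Zc^{N'J\times\kappa}$ having a nonzero entry at some level $k<J_0$.

To see this, draw $\bomega$ uniformly, and let $k$ be the least level at which $\mb V$ is nonzero. Some column $\mb v$ is nonzero at level $k$, and the polynomial that it represents has $\nu<k+1$. The possible columns form a fixed finite set, so eventually $|\bbeta'^T\mb v|\ge\tau^{k+1}$ for all such columns at once. Conditioning on the other coordinates of $\bomega$, we see that (\ref{eqn:separation}) fails with probability at most $2\tau^{J-k-3}$. By (\ref{eqn:kappa}), at most $\tau^{-(1-1/I)(J-k)}$ matrices have least level $k$. Since $J-k>4I$, the total failure probability is at most
\begin{equation*}
\sum_{k<J_0}2\tau^{(J-k)/I-3}\le2J\tau\to0,
\end{equation*}
which proves the claim.

{\bf Proof of (a):} Let $a=NJ\kappa$, and identify $\FF_p^a$ with the matrices $\mb U\in\{0,\dots,p-1\}^{NJ\times\kappa}$. Let $\mb T_{ji}$ be the linear map $\mb U\mapsto\bar{\mb T}_{ji}\mb U\bmod p$, and let
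\begin{equation*}
\psi(\mb U)=\lambda\tau^{1-J}\bbeta^T\mb U\bomega.
\end{equation*}
Eventually $|\psi|\le\sqrt P\,\tau^{1-o(1)}\le\sqrt P$. Put $\mb V_i=\sum_j\tilde{\mb T}_{ji}\mb U_j$, computed over the integers. By (\ref{eqn:expansion}), eventually
\begin{equation}\label{eqn:reception}
\Big|\sum_jg_{ji}\psi(\mb U_j)-\tau^{1-J}\bbeta'^T\mb V_i\bomega\Big|\le\tau^{1-o(1)}\le1.
\end{equation}
The possible matrices $\mb V_i$, and their differences, have entries in $\Zc$. If two of them differ at a level $k<J_0$, then by (\ref{eqn:separation}) their points $\tau^{1-J}\bbeta'^T\mb V_i\bomega$ are more than $1/\tau$ apart. Nearest-point decoding therefore recovers those levels whenever $2(1+|n_i|)\le1/\tau$. This proves (a) for large $P$.

{\bf Proof of (b):} Fix a cut, and let $r_0$ be the rank of its block matrix $[\bar{\mb T}_{ji}]$, so that $r_{\Omega,\Dc}=\kappa r_0$. Let $\mb U_j=\mb 0$ for $j\notin\Omega$. For $j\in\Omega$, let $\mb U_j$ range over the inputs supported on levels $k<J_0$. This gives $p^{\kappa NJ_0|\Omega|}$ points $\mb x=(\psi(\mb U_j))_{j\in\Omega}$. Since $\bbeta$ is a subvector of $\bbeta'$, (\ref{eqn:separation}) shows that the unit cubes centered at these points are disjoint.

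Group the points by the integer output $(\sum_j\bar{\mb T}_{ji}\mb U_j)_{i\in\Omega^c\cup\Dc}$. Each of its $\kappa$ columns is determined by $r_0$ fixed entries, so there are at most $|\Zc|^{\kappa r_0}$ groups. By (\ref{eqn:reception}), two points in one group satisfy
\begin{equation*}
\norm{\mb x-\mb x'}_\infty\le2\sqrt P,\qquad \norm{\mb F_{\Omega,\Dc}(\mb x-\mb x')}_\infty\le\tau^{1-4I-o(1)}+2.
\end{equation*}
The cubes of one group thus eventually lie in a translate of $\tau^{-4I}\sqrt P\,\mathcal K_{\Omega,\Dc}$. By Lemma \ref{lem:volume}, a group has at most $\tau^{-(J+4I)|\Omega|}2^{\gamma-C_{\Omega,\Dc}}$ points. Counting all of the points gives
\begin{equation}\label{eqn:count}
\kappa r_0\log|\Zc|\ge C_{\Omega,\Dc}-\gamma+|\Omega|\Big(\kappa NJ_0\log p-(J+4I)\log\frac1\tau\Big).
\end{equation}
By (\ref{eqn:growth}), (\ref{eqn:prime}), and the maximality of $\kappa$, eventually
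\begin{equation*}
\kappa N\log p\ge\frac{1-1/I-o(1)}{(1+1/I)^2}\log\frac1\tau\ge\Big(1-\frac3I\Big)\log\frac1\tau.
\end{equation*}
Since $(1-3/I)J_0\ge J-7I$, the parenthesis in (\ref{eqn:count}) is at least $-11I\log(1/\tau)=-\frac{11}{2I}\log P$. Using (\ref{eqn:prime}) again, together with $C_{\Omega,\Dc}\le\frac L2\log P+O(1)$, we obtain
\begin{equation*}
r_{\Omega,\Dc}\log p\ge C_{\Omega,\Dc}-\frac{6L}I\log P-O(1).
\end{equation*}
Thus (b) also holds eventually, which is the desired contradiction.
\end{IEEEproof}

\subsection{The network code}
It remains to remove the residual noise and to apply random linear network coding \cite{Ho,ADT}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:matrix}]
The claim is trivial if all gains vanish. Otherwise, rescale the gains and the power so that $\max|g_{ji}|=1$. The cut $(\{l\},\Mc)$ gives
\begin{equation}\label{eqn:single}
R^+\le\tfrac12\log(1+(L+M)P).
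\end{equation}
Powers below $P_0$ are therefore covered by the constant $c$. We may assume that $\epsilon<1/10$ and apply Lemma \ref{lem:emulation}.

{\bf Removing the noise:} By the Gilbert--Varshamov bound, there are linear codes over $\FF_p$ of length $n$, distance at least $\epsilon n$, and dimension $k_0\ge(1-\epsilon-h_2(\epsilon)-o(1))n$. In each block, every transmitter places a codeword in each of its $a$ input coordinates. Each output coordinate is then a codeword. A noise sample exceeds $1/\epsilon$ in modulus with probability at most $\epsilon^2<\epsilon/2$. For fixed $B$, all nodes thus decode all of their outputs with probability tending to one. Identify the code with $\FF=\FF_{p^{k_0}}$ as a vector space over $\FF_p$. Each block becomes one use of the noiseless network
\begin{equation*}
\mb c_i(t)=\sum_j\mb T_{ji}\mb b_j(t),\qquad \mb b_j(t)\in\FF^a,
\end{equation*}
whose cut ranks over $\FF$ are still $r_{\Omega,\Dc}$.

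{\bf Encoding and decoding:} Let $\mu$ be the minimum of $r_{\Omega,\Dc}/\rho(\Omega,\Dc)$ over cuts with $\rho\ge1$, and let $K=\lfloor(B-L)\mu\rfloor$. Messages lie in $\FF^K$. Transmitter $j$ obtains $\mb b_j(t)$ by applying a uniformly random matrix to $(\mb w_j,\mb c_j(1),\dots,\mb c_j(t-1))$. Receiver $m$ obtains $\mb f_m\in\FF^K$ by applying a uniformly random matrix to $(\mb c_m(t))_{t=1}^B$. All of these matrices are independent. The map $\Phi:(\mb w_l)_l\mapsto(\mb f_m)_m$ is linear over $\FF$, and hence over $\FF_p$.

{\bf Admissibility:} Fix a message tuple $\mb w$, and suppose that $\Sc=\{l:\mb w_l\ne\mb 0\}$ is nonempty. Let $\Omega_t$ consist of $\Sc$ and the transmitters that have received a nonzero vector before time $t$. Given the past, the $\mb b_j(t)$ are independent and uniform for $j\in\Omega_t$, and zero otherwise. Hence, for nonempty $\Dc$, all nodes of $\Omega_t^c\cup\Dc$ receive zero at time $t$ with conditional probability
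\begin{equation*}
|\FF|^{-r_{\Omega_t,\Dc}}\le|\FF|^{-\mu\rho(\Sc,\Dc)}.
\end{equation*}
By Lemma \ref{lem:chain}, the receivers in $\Dc$ see only zeros with probability at most $(B+1)^L|\FF|^{-K\rho(\Sc,\Dc)}$. This also holds for $\Dc=\emptyset$, where $\rho=0$.

Each receiver that sees something nonzero outputs zero independently with probability $|\FF|^{-K}$. Also, $\rho(\Sc,\Dc)+M-|\Dc|\ge\max\{|\Sc|+M-L,1\}$. Summing over $\Dc$ gives
\begin{equation*}
\Pr\{\Phi\mb w=\mb 0\}\le c_B|\FF|^{-K\max\{|\Sc|+M-L,\,1\}},\qquad c_B=2^M(B+1)^L.
\end{equation*}
At most $|\FF|^{K|\Sc|}$ tuples have support $\Sc$. The expected size of $\ker\Phi$ is therefore at most $2^Lc_B|\FF|^{K(L-M)}$. If $\Phi$ is not onto, its kernel has at least $|\FF|^{K(L-M)+1}$ elements, so this has probability at most $2^Lc_B/|\FF|$. Similarly, the restriction of $\Phi$ to one message has a kernel of expected size at most $1+c_B$, so it fails to be one-to-one with probability at most $(1+c_B)/|\FF|$. Since $|\FF|\to\infty$ with $n$, an admissible choice exists for all large $n$.

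The rate is $Kk_0\log p/(nB)$. Letting $n\to\infty$ and then $B\to\infty$, we obtain
\begin{equation*}
C_{\rm mat}\ge(1-\epsilon-h_2(\epsilon))\,\mu\log p\ge(1-\epsilon-h_2(\epsilon))(R^+-\epsilon\log P).
\end{equation*}
By (\ref{eqn:single}), the theorem follows on renaming $\epsilon$.
\end{IEEEproof}

\section{Proofs of the Diversity-multiplexing Results}\label{sect:dmt}
Our rate bounds are uniform over channels, so the outage analysis reduces to a comparison of cuts. Throughout, let $j=|\Omega|$ and $k=|\Dc|$. The matrix $\mb F_{\Omega,\Dc}$ has $j(L-j+k)$ independent entries. This count is concave in $j$, so checking $j=1$ and $j=L$ gives
\begin{equation}\label{eqn:edges}
j(L-j+k)\ge L+k-1.
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dmt}]
For the lower bound we may assume $r<1/M$. By Theorem \ref{thm:main}, outage implies that some cut has $C_{\Omega,\Dc}<k(\frac r2\log P+\Delta)$. Every gain $g$ in that cut satisfies $\frac12\log(1+Pg^2)\le C_{\Omega,\Dc}$, and hence $g^2<4^{k\Delta}P^{kr-1}$. By (\ref{eqn:edges}), this has probability $O(P^{-(L+k-1)(1-kr)})$. The quantity $(L+k-1)(1-kr)$ is concave in $k$, so it is smallest at $k=1$ or $k=M$. A union bound over cuts proves the lower bound.

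For the upper bound, suppose that all $L$ gains into one receiver $m$ satisfy $g^2\le P^{r-1}/(L2^{L+1})$. This has probability $\Theta(P^{-L(1-r)})$. For large $P$ it causes outage, by Theorem \ref{thm:upper} with the cut $(\Lc,\{m\})$. The last assertion follows from the identity
\begin{equation*}
(L+M-1)(1-Mr)-L(1-r)=(M-1)\big(1-(L+M)r\big).
\end{equation*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dmt.matrix}]
The probability that some gain exceeds $\log P$ decays faster than any power of $P$. Outside this event, Theorems \ref{thm:upper} and \ref{thm:matrix} give $C_{\rm mat}=R^++o(\log P)$ uniformly. By Lemma \ref{lem:outage} in Appendix \ref{app:outage} and the continuity of $d_{a,b}$, it follows that $d^*_{\rm mat}(r)$ is the minimum of $d_{j,L-j+k}(\rho r)$ over cuts with $\rho=\rho(\Omega,\Dc)\ge1$. The cuts with $j=L$ give the terms in the theorem. We show that no other cut gives less.

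If $\rho=1$, then (\ref{eqn:edges}) gives $d_{j,L-j+k}(r)\ge L(1-r)=d_{L,1}(r)$. Otherwise $\rho=j+k-L\le\min\{j,M\}$. Put $b=L-j$, so that $L-j+k=\rho+2b$. For integers $0\le i\le\rho$,
\begin{equation*}
(j-i)(\rho+2b-i)-(L-i)(\rho-i)=b\big(2(j-i)-(\rho-i)\big)\ge0.
\end{equation*}
By linear interpolation, $d_{j,\rho+2b}(\rho r)\ge d_{L,\rho}(\rho r)$.
\end{IEEEproof}

\section{Examples}\label{sect:examples}
\begin{example}
The improvement over \cite[Theorem 3]{NA} can be unbounded. Take three transmitters and one receiver $m$, with
\begin{equation*}
g_{12}=g_{23}=g_{3m}=1,\qquad g_{21}=g_{32}=g_{13}=g_{1m}=0,
\end{equation*}
and with $g_{31}$ and $g_{2m}$ arbitrary. No transmitter hears both of the others, so the multiple-access term in \cite[Theorem 3]{NA} vanishes for every nonempty set of helpers. With no helpers, transmitter 1 cannot reach the receiver. That theorem therefore gives rate zero. Here every cut contains a link of gain one, and the cut $\Omega=\{1\}$ contains nothing else. Corollary \ref{cor:gap} gives $C=\frac12\log(1+P)+O(1)$.
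\end{example}

\begin{example}
For $L=5$, $M=1$, and $r=1/2$, the best diversity order achieved in \cite{NA} is $1/2$. By Theorem \ref{thm:dmt}, the optimum is $5/2$.
\end{example}

\begin{example}\label{ex:scalar}
Theorem \ref{thm:matrix} is false with $C$ in place of $C_{\rm mat}$. Take $L=M=3$, $\mb G=\mb 0$, and
\begin{equation*}
\mb H=\begin{pmatrix}0&1&1\\1&P^{-1/3}&0\\1&0&P^{-1/3}\end{pmatrix}.
\end{equation*}
Measure the cuts in units of $\frac12\log P$, ignoring bounded terms. The cuts with $\rho=1$ have value at least $2/3$, with equality for the lower right $2\times2$ block. Those with $\rho=2$ have value at least $4/3$, and the one with $\rho=3$ has value $7/3$. Hence $C_{\rm mat}=\frac13\log P+o(\log P)$. On the other hand, a nonsingular scalar matrix $\mb A$ has a nonzero entry $a_{lm}$ in its lower right block. Applying (\ref{eqn:cutset}) below to the cut $(\{l\},\{m\})$ gives $C\le\frac16\log P+O(1)$.
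\end{example}

\section{Conclusion}\label{sect:conclusion}
Relays need not decode in order to help with computation. Rounding and combining modulo one keep a Gaussian network additive up to an error of bounded entropy rate. This yields the single-receiver computation capacity to within a constant gap, along with the exact DMT. With matrix coefficients, a finite-field emulation yields the capacity to within $o(\log\mathrm{SNR})$ and the exact DMT for all $M\le L$.

Several questions remain. With scalar coefficients and $M\ge2$, we have determined the DMT only for $r\le1/(L+M)$. For fixed gains, the rate of Theorem \ref{thm:main} has multiplexing gain at most $1/M$, so the schemes of \cite{NG,NA} can exceed it when $M\ge2$, for instance on integer channels. Example \ref{ex:scalar} shows that a full solution would also need a bound tighter than $R^+$. Finally, our results are high-SNR results: the gap $\Delta$ is large at practical powers, and the proof of Theorem \ref{thm:matrix} gives no explicit value for $c$.

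\appendices
\section{Proof of the Upper Bound}\label{app:upper}
\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Fix a code and a cut, and write $\mb F=\mb F_{\Omega,\Dc}$. Let $\mb Y_s$ collect the observations of $\Omega^c\cup\Dc$ at channel use $s$, for $1\le s\le nB$. The inputs of $\Omega^c$ at use $s$ are functions of $\mb w_{\Omega^c}$ and $\mb Y^{s-1}$. By the chain rule, the Gaussian entropy bound, and the concavity of $\log\det$,
\begin{equation*}
I(\mb w_\Omega;\mb Y^{nB}|\mb w_{\Omega^c})\le\sum_s\big(h(\mb F\mb x_{\Omega,s}+\mb n_s)-h(\mb n_s)\big)\le\frac{nB}2\log\det(\mb I+\mb F\boldsymbol\Sigma\mb F^T).
\end{equation*}
Here $\boldsymbol\Sigma$ is the time-averaged second moment matrix of $\mb x_\Omega$, whose diagonal entries are at most $P$. As in \cite{DDF}, we bound the gain from correlation using $\mb W=\mb I+\boldsymbol\Sigma/P$. We have $\boldsymbol\Sigma\preceq P\mb W$ and $\mb W^{-1}\preceq\mb I$, and $\det\mb W\le2^L$ by Hadamard's inequality. Therefore
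\begin{equation*}
\det(\mb I+\mb F\boldsymbol\Sigma\mb F^T)\le\det(\mb W)\det(\mb W^{-1}+P\mb F^T\mb F)\le2^L4^{C_{\Omega,\Dc}}.
\end{equation*}
Fano's inequality now gives
\begin{equation}\label{eqn:cutset}
H(\mb f_\Dc|\mb w_{\Omega^c})\le nB\,(C_{\Omega,\Dc}+L/2)+1+P_eMk\log p.
\end{equation}

Since the map from messages to functions is onto, $\mb f_\Dc$ is uniform. Hence
\begin{equation*}
H(\mb f_\Dc|\mb w_{\Omega^c})\ge H(\mb f_\Dc)-H(\mb w_{\Omega^c})=(|\Omega|+|\Dc|-L)\,k\log p.
\end{equation*}
If $\Dc=\Mc$, then for any $l\in\Omega$ the functions and the other messages determine $\mb w_l$, so the same entropy is at least $k\log p$. The left side of (\ref{eqn:cutset}) is thus at least $\rho(\Omega,\Dc)\,k\log p$. Dividing by $nB\rho(\Omega,\Dc)$ and letting $n\to\infty$ completes the proof.
\end{IEEEproof}

\section{Outage Exponent of a Real Rayleigh Matrix}\label{app:outage}
We adapt the calculation of Zheng and Tse \cite{ZT} to real Rayleigh entries.

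\begin{lemma}\label{lem:outage}
Let $\mb F$ be an $a\times b$ matrix of independent Rayleigh entries. For $0<x<\min\{a,b\}$,
\begin{equation*}
\Pr\{\det(\mb I+P\mb F^T\mb F)<P^x\}=P^{-d_{a,b}(x)+o(1)}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Assume $a\le b$, and write the singular values as $\sigma_i=P^{-\alpha_i/2}$ with $\alpha_1\le\dots\le\alpha_a$. Up to a constant factor, Lebesgue measure on real matrices is the product of Haar measure on the singular vectors and
\begin{equation*}
\prod_i\sigma_i^{b-a}\prod_{i<i'}(\sigma_i^2-\sigma_{i'}^2)\,d\sigma_1\cdots d\sigma_a.
\end{equation*}
The density of $\mb F$ is $\prod_{i,j}2F_{ij}e^{-F_{ij}^2}$ on positive matrices, which is at most $(2\sigma_1)^{ab}e^{-\sigma_1^2}$. Conversely, suppose that $\sigma_1\le1$, that the other singular values are at most a small constant times $\sigma_1$, and that both leading singular vectors lie in small fixed neighborhoods of the normalized all-ones vectors. Then every entry is at least a positive constant times $\sigma_1$, and the density is at least a positive constant times $\sigma_1^{ab}$.

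For each $\epsilon>0$, the region $\alpha_1<-\epsilon$ has superpolynomially small probability. The two density bounds match to within a constant, for large $P$, on compact subsets of $0<\alpha_1<\dots<\alpha_a$. Laplace's method therefore shows that the outage exponent is the minimum of
\begin{equation*}
E(\alpha)=\frac12\Big(ab\,\alpha_1+\sum_{i=1}^a(a+b-2i+1)\alpha_i\Big)
\end{equation*}
over $0\le\alpha_1\le\dots\le\alpha_a$ with $\sum_i[1-\alpha_i]^+\le x$.

We may take all $\alpha_i\le1$. Then $\alpha$ is a convex combination of the vectors consisting of $i$ zeros followed by $a-i$ ones, for $0\le i\le a$. At the $i$th such vector the constraint sum equals $i$, and $E$ equals $d_{a,b}(i)$. The sequence $d_{a,b}(i)$ is convex and decreasing, so the minimum is $d_{a,b}(x)$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
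\bibitem{NA} M. Nokleby and B. Aazhang, ``Cooperative compute-and-forward,'' arXiv:1203.0695, 2012.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{ZPGS} J. Zhan, S. Y. Park, M. Gastpar, and A. Sahai, ``Linear function computation in networks: Duality and constant gap results,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.
\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Computation over Gaussian networks with orthogonal components,'' arXiv:1310.7112, 2013.
\bibitem{SGG} C. Suh, N. Goela, and M. Gastpar, ``Computation in multicast networks: Function alignment and converse theorems,'' arXiv:1209.3358, 2012.
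\bibitem{DSJ} Y. Dong, H. Sun, and S. A. Jafar, ``Degrees of freedom of over-the-air computation over a MIMO Gaussian network with two transmitters and two receivers,'' arXiv:2606.06770, 2026.
\bibitem{OD} A. \"Ozg\"ur and S. N. Diggavi, ``Approximately achieving Gaussian relay network capacity with lattice-based QMF codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{MK} A. Muralidhar and P. R. Kumar, ``Near-optimal quantization and linear network coding for relay networks,'' arXiv:1203.2316, 2012.
\bibitem{AK} M. Anand and P. R. Kumar, ``A digital interface for Gaussian relay and interference networks: Lifting codes from the discrete superposition model,'' arXiv:1005.0167, 2010.
\bibitem{KRV} S. Kannan, A. Raja, and P. Viswanath, ``Approximately optimal wireless broadcasting,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{DDF} S. H. Lim, K. T. Kim, and Y.-H. Kim, ``Distributed decode--forward for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
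\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{PP} A. Padakandla and S. S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.
\bibitem{LFPNG} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``A joint typicality approach to algebraic network information theory,'' arXiv:1606.09548, 2016.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{NW} U. Niesen and P. Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
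\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{Ho} T. Ho, M. M\'edard, R. Koetter, D. R. Karger, M. Effros, J. Shi, and B. Leong, ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\end{thebibliography}

\end{document}
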